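\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[theo]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\PGL}{\mathbf{PGL}}
\newcommand{\rbar}{\overline{r}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\Qpbar}{\overline{\mathbb{Q}}_p}
\newcommand{\W}{\mathrm{W}}
\newcommand{\Wmod}{\mathrm{W}_{\mathrm{mod}}}
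\newcommand{\BC}{\mathrm{BC}}
\newcommand{\JH}{\mathrm{JH}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\rec}{\mathrm{rec}}
\newcommand{\sss}{\mathrm{ss}}

\begin{document}

\title[Serre weights for rank 2 unitary groups via quaternion algebras]{Serre weights for non-split unitary groups of rank 2\\ via quaternion algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11F80 (primary), 11F33, 11F55, 20C33 (secondary)}

\begin{abstract}
We give a short proof of the theorem of Kozio\l{} and Morra which determines the Serre weights of a generic semisimple mod $p$ parameter for a definite unitary group of rank 2 that is non-split at $p$. The parameter factors into a two-dimensional representation over the totally real field and a character over the CM field. A corresponding explicit formula carries mod $p$ forms on a quaternion algebra to mod $p$ forms on the unitary group. The theorem then follows from lifting theorems for $\GL_2$, under weaker hypotheses than before and with no deformation theory, patching or endoscopy for the unitary group.
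\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The weight part of Serre's conjecture predicts the weights in which a mod $p$ Galois representation is modular from its behavior at $p$. For Hilbert modular forms with $p$ unramified, the prediction is due to Buzzard--Diamond--Jarvis \cite{BDJ}. Under Taylor--Wiles hypotheses it is known both there and for rank 2 unitary groups split at $p$ (\cite{Gee2}, \cite{GLS}, \cite{GK}). Gee--Herzig--Savitt \cite{GHS} formulated a conjecture for a large class of unramified groups, and Kozio\l{} and Morra \cite{KM} proved it for rank 2 unitary groups which are \emph{non-split} at $p$. Their proof builds the required machinery for the non-split group: base change of types and weights, polarized Kisin modules, local deformation rings, level lowering, and a patching functor. The purpose of this article is to show that these constructions can be avoided.

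To state the result, let $F$ be a CM field with maximal totally real subfield $F^+$, let $\bG$ be the definite unitary group of the standard Hermitian form on $F^2$, and let ${}^C\bU_2$ be its $C$-group in the sense of \cite{BG}. Two sets of Serre weights are attached to a mod $p$ parameter $\rbar$ valued in ${}^C\bU_2$: the set $\Wmod(\rbar)$ of weights in which $\rbar$ is modular for $\bG$, and the set $\W^?(\rbar)$ predicted by \cite{GHS}. We use the definitions of \cite{KM}, and recall them below.

\begin{theo}[Corollary \ref{cor:main}]\label{thm:intro}
Suppose that $F/F^+$ has no finite ramified place, that $p$ is unramified in $F^+$, and that the places of $F^+$ above $p$ are inert in $F$. Let $\rbar:\Gamma_{F^+}\to{}^C\bU_2(\overline{\F}_p)$ be a parameter with cyclotomic multiplier for which:
\begin{itemize}
\item $\rbar^{-1}({}^C\bU_2^\circ(\overline{\F}_p))=\Gamma_F$;
\item $\rbar$ is modular;
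\item $\rbar$ is unramified at the inert places not dividing $p$;
\item $\rbar$ is semisimple and $2$-generic at the places dividing $p$; and
\item $\BC(\rbar)|_{\Gamma_{F(\zeta_p)}}$ is irreducible.
\end{itemize}
Then
\[\W^?(\rbar)=\Wmod(\rbar).\]
\end{theo}

This contains \cite[Thm.~1.1]{KM}. There $\rbar$ is assumed to be $4$-generic and unramified outside $p$, and the image of $\BC(\rbar)$ contains some $\GL_2(\F')$ with $|\F'|>6$. The image of $\Gamma_{F(\zeta_p)}$ then contains the commutator subgroup $\mathbf{SL}_2(\F')$, which gives our last condition. The hypothesis of \emph{loc.\ cit.}\ on $\mathrm{ad}^0(\rbar)$ is not needed.

The starting point is that every element of $\bG$ can be written $d/z^c$, where $d$ lies in a definite quaternion algebra $D$ over $F^+$, $z$ lies in $F$, and $\det d=zz^c$. Dually, a theorem of Tate allows us to write
\[\BC(\rbar)=\rhobar|_{\Gamma_F}\otimes\chi,\]
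with $\rhobar$ a two-dimensional representation of $\Gamma_{F^+}$ and $\chi$ a character of $\Gamma_F$. We then transfer mod $p$ forms from $D^\times$ to $\bG$ by the formula
\[(\Theta\phi)(d/z^c)=\chi(z)\phi(d).\]
The Hasse norm theorem and the Hasse--Schilling theorem show that $\Theta$ is bijective on an explicit half of the quaternionic forms with the appropriate central character. It follows that the weights of $\rbar$ are the twists by $\chi$ of the weights of $\rhobar$ (Theorem \ref{thm:transfer}). The predicted weights are related in the same way (Proposition \ref{prop:predicted}).

It remains to find the weights of $\rhobar$, with control of the level at inert places, since modularity for $\bG$ requires hyperspecial level there. We do not quote the Buzzard--Diamond--Jarvis conjecture for this. One combinatorial statement (Proposition \ref{prop:isolate}) gives weight elimination, weight existence and the required level, when it is combined with two published lifting theorems for $\GL_2$. The first is the local criterion for the existence of potentially Barsotti--Tate lifts (Theorem \ref{thm:local}). It is a weak form of \cite[Thm.~A]{GK}, which is also an input to \cite{KM}. The second is the existence of weight two Hilbert modular lifts of prescribed types (Theorem \ref{thm:global}). The proofs of these two theorems use the Taylor--Wiles--Kisin method, but only for groups which are split at $p$.

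Several of the ideas have precedents. The description of the unitary similitude group by $D^\times$ and $F^\times$ is classical. It appears in \cite[\S 6.3]{KM} to justify a Jacquet--Langlands transfer. The closest earlier work is the sequel \cite[\S 5]{KM2}, which uses this description to transfer local representation theory from $\GL_2$, but still computes deformation rings and patches on the unitary side. Restricting automorphic forms between groups with the same derived group goes back to \cite{LL}. Isolating a weight by a tame type and then lifting with that type is Gee's method \cite{Gee2} (see also \cite[Prop.~3.5.1]{EGS}), and the coordinates in Proposition \ref{prop:isolate} are a version of the extension graph of \cite{LMS}. Our contribution is to carry out the transfer globally and in characteristic $p$, and to deduce the whole theorem from it.

Section \ref{sec:groups} relates the groups and their parameters. Section \ref{sec:rep} contains the combinatorics, and Section \ref{sec:predicted} compares predicted weights. The transfer of forms occupies Section \ref{sec:globalI}. Section \ref{sec:globalII} completes the proof, and also covers parameters which are not semisimple at $p$ (Theorem \ref{thm:main}).

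\subsection{Notation}

Throughout, $p$ is odd, $k=\overline{\F}_p$, and $F/F^+$ is as in Theorem \ref{thm:intro}, with conjugation $c$ and quadratic character $\delta$. We write $\Gamma_L$ for the absolute Galois group of a field $L$, $\varepsilon$ for the cyclotomic character, $\omega$ for its reduction, and $[\,\cdot\,]$ for Teichm\"uller lifts. Galois representations are continuous.

For a finite place $v$ of $F^+$, let $\cO_v$ be the completed ring of integers, and let $\Gamma_v\supseteq I_v$ be the decomposition and inertia groups. A subscript $v$ on a mod $p$ Galois representation denotes restriction to $\Gamma_v$. Put $\cO_p=\prod_{v\mid p}\cO_v$. The rings of \emph{finite} ad\`eles of $F^+$ and $F$ are $\A$ and $\A_F$.

Frobenius elements are geometric, and correspond to uniformizers under class field theory. We use this to view Galois characters as characters of id\`eles. We fix $\Qpbar\cong\mathbb{C}$, and write $\rec$ for the local Langlands correspondence.

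A \emph{Serre weight} of a profinite group is an irreducible smooth representation over $k$. For a representation $\sigma$ of a finite group over $\Qpbar$, the set of constituents of its reduction is $\JH(\overline{\sigma})$.

\section{Group-theoretic constructions}\label{sec:groups}

In this section we express the unitary group in terms of a quaternion algebra, and factor its parameters accordingly.

\subsection{The unitary group and the quaternion algebra}

For an $\cO_{F^+}$-algebra $R$, put
\[\bG(R)=\{g\in\GL_2(\cO_F\otimes_{\cO_{F^+}}R): g^{c\top}g=1\}.\]
Let $D\subseteq M_2(F)$ consist of the matrices $d$ for which $d^{c\top}$ is the adjugate of $d$, that is,
\[D=\left\{\begin{pmatrix}a&b\\-b^c&a^c\end{pmatrix}:a,b\in F\right\}.\]
This is a totally definite quaternion algebra over $F^+$, with reduced norm $\det$. Put $\cO_D=D\cap M_2(\cO_F)$ and $D_\A=D\otimes_{F^+}\A$. Since $\cO_F$ is \'etale over $\cO_{F^+}$, descent gives $\cO_D\otimes\cO_F=M_2(\cO_F)$. Hence $\cO_D\otimes\cO_v\cong M_2(\cO_v)$ for every finite $v$, and we fix such isomorphisms. Define
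\[\bH(R)=\{(d,z)\in(\cO_D\otimes R)^\times\times(\cO_F\otimes R)^\times:\det d=zz^c\},\]
together with the homomorphism
\[j:\bH\longrightarrow\bG,\qquad j(d,z)=d/z^c.\]
The kernel of $j$ is $\{(t,t)\}\cong\bG_m$.

For $v\mid p$, we take the splitting of $\cO_D\otimes\cO_v$ to be given by the conjugation which identifies $\bG$ with the quasi-split group $\bU_2$ in \cite[\S 6.1]{KM}. Then $(d,z)\mapsto(d/z^c,d)$ identifies $\bH_{/\cO_v}$ with $\bU_2\times_{\PGL_2}\GL_2$. This is the central extension $\widetilde{\bU}_2$ of \cite[\S 2.1]{KM}, for which the predicted weights are defined. We regard Serre weights of $\bG(\cO_p)$ as Serre weights of $\bH(\cO_p)$ by means of $j$.

\begin{lem}\label{lem:groups}
Let $B_0$ be the image of $\bH(\A)$ in $D_\A^\times$, and let $B\subseteq D_\A^\times$ be the kernel of $\delta\circ\det$.
\begin{enumerate}
\item The map $j$ is surjective on points over $F^+$, over $\cO_v$, and over $\A$.
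\item The projection $\bH(\cO_v)\to\GL_2(\cO_v)$ is surjective for every $v$. In particular $B_0$ is open.
\item We have $D^\times B_0=B$, and $D^\times\cap B_0$ is the image of $\bH(F^+)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For $g\in\bG(R)$, the element $\det g$ has norm one. By Hilbert's Theorem 90 it equals $z/z^c$ for some $z\in(\cO_F\otimes R)^\times$; over $\cO_v$ and $\A$ this uses that $F/F^+$ is unramified. Put $d=z^cg$. Then $\det d=zz^c$ and $d^{c\top}=zg^{-1}=\det(d)d^{-1}$, so $(d,z)\in\bH(R)$ lifts $g$.

(ii) Every unit is the norm of a unit, as $F/F^+$ is unramified at $v$.

(iii) The group $B_0$ consists of the $d$ for which $\det d$ is a norm from $\A_F^\times$. By class field theory, $d\in B$ if and only if $\det d$ is such a norm times a totally positive element of $F^+$. By the Hasse--Schilling theorem, the totally positive elements are exactly the reduced norms from $D^\times$. This gives the first claim. If $d\in D^\times\cap B_0$, then $\det d$ is a local norm at all places, finite and infinite. It is therefore a norm from $F^\times$, by the Hasse norm theorem.
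\end{proof}

\subsection{Dual groups}

We use the model ${}^C\bU_2=(\GL_2\times\bG_m)\rtimes\mathrm{Gal}(F/F^+)$ of \cite[\S 2.3]{KM}, in which
\begin{equation}\label{eq:action}
c\cdot(A,a)=(a\det(A)^{-1}A,\ a).
\end{equation}
For the rest of the article we fix a parameter $\rbar:\Gamma_{F^+}\to{}^C\bU_2(k)$ which has cyclotomic multiplier and satisfies the first condition of Theorem \ref{thm:intro}. Thus $\rbar(g)=(A_g,\omega(g))\rtimes g|_F$, and $\BC(\rbar)$ is the representation $g\mapsto A_g$ of $\Gamma_F$. Let $\Ver:\Gamma_{F^+}\to\Gamma_F^{\mathrm{ab}}$ be the transfer.

\begin{lem}\label{lem:factor}
There exist $\rhobar:\Gamma_{F^+}\to\GL_2(k)$ and $\chi:\Gamma_F\to k^\times$ such that
\begin{equation}\label{eq:factor}
\BC(\rbar)=\rhobar|_{\Gamma_F}\otimes\chi,\qquad \det\rhobar\cdot(\chi\circ\Ver)=\omega.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:action}, the map $g\mapsto A_g$ induces a homomorphism $\Gamma_{F^+}\to\PGL_2(k)$. Tate's theorem states that $H^2(\Gamma_{F^+},\Q/\Z)=0$ (\cite[\S 6]{Ser}). As $k^\times$ is a direct summand of $\Q/\Z$, the homomorphism lifts to some $\rhobar$. On $\Gamma_F$, the two lifts $\BC(\rbar)$ and $\rhobar$ differ by a character $\chi$. If $g\notin\Gamma_F$, then $\Ver(g)=g^2$, and \eqref{eq:action} gives
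\[A_{g^2}=\omega(g)\det(A_g)^{-1}A_g^2=\omega(g)\det\rhobar(g)^{-1}\rhobar(g^2).\]
This proves the second identity for such $g$, and these elements generate $\Gamma_{F^+}$.
\end{proof}

We fix $\rhobar$ and $\chi$, and put $\psi=\omega^{-1}\det\rhobar$. As $F$ is totally imaginary, $\chi$ is a character of $F^\times\backslash\A_F^\times$. In id\`elic terms, the second identity of \eqref{eq:factor} gives
\begin{equation}\label{eq:central}
\psi(t)\chi(t)=1\qquad(t\in\A^\times).
\end{equation}

\begin{df}
For a representation $V$ of $\GL_2(\cO_p)$ over $k$, let $V_\chi$ be the representation of $\bH(\cO_p)$ on the same space in which $(d,z)$ acts as $\chi(z)d$. We use the same notation at a single place $v\mid p$.
\end{df}

By Lemma \ref{lem:groups}(ii), $V_\chi$ is a Serre weight if and only if $V$ is one.

\section{Representation theory}\label{sec:rep}

This section concerns only the group $\GL_2(\F_q)$, where $q=p^f$ and $\F_q\subseteq k$. We recall how Deligne--Lusztig representations reduce mod $p$, and use this to isolate Serre weights. Indices $i$ are taken in $\Z/f\Z$.

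\subsection{The group $\GL_2$}

\subsubsection{}
Let $X=(\Z^2)^f$, with its action of the Weyl group $\{1,s\}^f$, and let $\eta\in X$ have all components equal to $(1,0)$. An element $\lambda=(a_i,b_i)_i$ of $X$ is determined by the integers
\[n_i(\lambda)=a_i-b_i+1,\qquad m_i(\lambda)=a_i+b_i.\]
If $0\leq n_i(\lambda)\leq p$ for all $i$, put
\[L(\lambda)=\bigotimes_i\big(\mathrm{Sym}^{a_i-b_i}k^2\otimes{\det}^{b_i}\big)^{(p^i)},\]
where the superscript is a Frobenius twist. This is zero if some $n_i(\lambda)$ is zero, and is a Serre weight otherwise. All Serre weights arise in this way. Two Serre weights $L(\lambda)$ and $L(\lambda')$ are isomorphic exactly when there is $u\in\Z^f$ with
\begin{equation}\label{eq:iso}
\lambda'_i-\lambda_i=(u_{i-1}-pu_i)(1,1)\quad\text{for all } i.
\end{equation}
In particular, the $n_i$ are functions of the Serre weight.

\subsubsection{}
For $w\in\{1,s\}^f$ and $\mu\in X$, let $R_w(\mu)$ be the virtual Deligne--Lusztig representation of \cite[\S 9.2]{GHS}, normalized to have positive dimension. It is either irreducible or a twist of $\St\pm\mathbf{1}$, where $\St$ is the Steinberg representation.

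Put $\epsilon_i(w)=-1$ if $w_i=1$, and $\epsilon_i(w)=1$ if $w_i=s$. For $\lambda\in X$ and $t\in\{0,1\}^f$, define $\lambda^{w,t}\in X$ by
\[\lambda^{w,t}_i+(1,0)=s^{t_i}\big(\lambda_i+(1,0)+t_{i-1}w_i(0,1)-t_i(p,0)\big).\]
Equivalently,
\begin{equation}\label{eq:cube}
\begin{aligned}
n_i(\lambda^{w,t})-\tfrac p2&=(-1)^{t_i}\big(n_i(\lambda)-\tfrac p2+\epsilon_i(w)t_{i-1}\big),\\
m_i(\lambda^{w,t})&=m_i(\lambda)+t_{i-1}-pt_i.
\end{aligned}
\end{equation}
Jantzen's formula (\cite[Appendix, Thm.~3.4]{Her}; see also \cite[\S 1]{Dia}) expresses the reduction of $R_w(\lambda+\eta-w\eta)$ as the sum of the Weyl characters of the $\lambda^{w,t}$. It requires no genericity. If all $n_i(\lambda)$ and $n_i(\lambda)+\epsilon_i(w)$ lie in $[0,p]$, it therefore gives the following equality in the Grothendieck group:
\begin{equation}\label{eq:jantzen}
\overline{R_w(\lambda+\eta-w\eta)}=\sum_{t\in\{0,1\}^f}L(\lambda^{w,t}).
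\end{equation}
In this case $R_w(\lambda+\eta-w\eta)$ is a genuine representation. Indeed, $\overline{\St}$ is irreducible, so no twist of $\St-\mathbf{1}$ has effective reduction.

\subsection{Combinatorics of types and weights}

We call $\mu=(a_i,b_i)_i$ \emph{$n$-generic} if $n<a_i-b_i<p-n$ for all $i$. (In the language of \cite{KM}, $\mu-\eta$ is $n$-deep.) For $2$-generic $\mu$, put
\begin{equation}\label{eq:Wq}
\W^?(w,\mu)=\cR\big(\JH(\overline{R_w(\mu)})\big),\qquad\text{where}\quad \cR L(\lambda)=L\big(\underline{s}(\lambda+\eta-p\eta)-\eta\big)
\end{equation}
and $\underline{s}=(s,\dots,s)$. The operator $\cR$ replaces $(n_i,m_i)$ by $(p-n_i,m_i-p)$.

We apply \eqref{eq:jantzen} to $\kappa=\mu-\eta+w\eta$, for which $n_i(\kappa)+\epsilon_i(w)=a_i-b_i\in[3,p-3]$. This shows that $\W^?(w,\mu)$ consists of the weights $\cR L(\kappa^{w,t})$, and that
\begin{equation}\label{eq:deep}
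2\leq n_i(V)\leq p-2\qquad\text{for all $V\in\W^?(w,\mu)$ and all $i$.}
\end{equation}

\begin{prop}\label{prop:isolate}
Let $\mu$ be $2$-generic, and let $V$ be any Serre weight of $\GL_2(\F_q)$. There is an irreducible representation $\sigma$ of $\GL_2(\F_q)$ over $\Qpbar$ such that
\[V\in\JH(\overline{\sigma})\qquad\text{and}\qquad\JH(\overline{\sigma})\cap\W^?(w,\mu)\subseteq\{V\}.\]
\end{prop}

\begin{proof}
Write $V=L(\lambda)$. We will find $w'$ such that \eqref{eq:jantzen} applies to $(w',\lambda)$, and such that $L(\lambda^{w',t})\notin\W^?(w,\mu)$ for $t\neq0$. Since $\lambda^{w',0}=\lambda$, a suitable irreducible constituent of $R_{w'}(\lambda+\eta-w'\eta)$ then has the required properties.

Suppose that $n_i(\lambda)=p$ for some $i$, and take $w'=1$. For this $i$ we have $n_i(\lambda^{1,t})\in\{0,1,p-1,p\}$ for all $t$, and we conclude by \eqref{eq:deep}.

Otherwise, \eqref{eq:jantzen} applies to every $w'$. Let $\Lambda$ be the set of Serre weights $L(\lambda')$ for which there is $t\in\Z^f$ with
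\[m_i(\lambda')=m_i(\lambda)+t_{i-1}-pt_i\quad\text{for all } i.\]
The vector $t$ is determined by $\lambda'$. By \eqref{eq:iso}, its class modulo $2$ depends only on $L(\lambda')$. We may therefore define functions $y_i$ on $\Lambda$ by
\[y_i(L(\lambda'))=(-1)^{t_i}\big(n_i(\lambda')-\tfrac p2\big).\]
By \eqref{eq:cube}, each nonzero $L(\lambda^{w',t})$ lies in $\Lambda$, and
\begin{equation}\label{eq:y}
y_i(L(\lambda^{w',t}))=y_i(V)+\epsilon_i(w')t_{i-1}.
\end{equation}

Again by \eqref{eq:cube}, the weights $\cR L(\kappa^{w,t})$ which make up $\W^?(w,\mu)$ lie either all outside $\Lambda$ or all in $\Lambda$. In the first case any $w'$ works. In the second case their vectors are $t^0+t$ for a fixed $t^0\in\Z^f$, so that
\[y_i(\cR L(\kappa^{w,t}))=-(-1)^{t^0_i}\big(n_i(\kappa)-\tfrac p2+\epsilon_i(w)t_{i-1}\big).\]
Thus the values of $y_i$ on $\W^?(w,\mu)$ differ by at most $1$, and they cannot include both $y_i(V)+1$ and $y_i(V)-1$. For each $i$, choose $w'_i$ so that $y_i(V)+\epsilon_i(w')$ is not among these values. By \eqref{eq:y}, the weight $L(\lambda^{w',t})$ can then lie in $\W^?(w,\mu)$ only if $t=0$.
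\end{proof}

\section{Predicted Serre weights}\label{sec:predicted}

We now compare the predicted weights of $\rbar$ and $\rhobar$, and recall how the latter control local lifts. Fix $v\mid p$, with residue field $\F_q$, and embed the residue field $\F_{q^2}$ of $F_v$ in $k$. The resulting fundamental character $\omega_{2f}:I_v\to k^\times$ corresponds under class field theory to the reduction map $\cO_{F_v}^\times\to\F_{q^2}^\times$.

\subsection{The set $\W^?$}

We recall the recipe of \cite[\S 9]{GHS}, in the form given in \cite[\S\S 4.1--4.2]{KM}. It applies both to $\GL_2$ and to $\bH$ over $\cO_v$. Let $w\in\{1,s\}^f$, and let $\mu=(\mu_0,\dots,\mu_{f-1})$ be a tuple of characters of the diagonal torus, viewed as cocharacters of the dual torus. Put
\[\mathrm{F}^*\mu=(p\mu_1,\dots,p\mu_{f-1},p\,c(\mu_0)),\]
where $c$ acts through \eqref{eq:action} for $\bH$ and trivially for $\GL_2$. The tame inertial parameter $\tau(w,\mu)$ is the component of index $0$ of
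\begin{equation}\label{eq:tau}
\prod_{i=0}^{2f-1}\big((\mathrm{F}^*w^{-1})^i\mu\big)(\omega_{2f}).
\end{equation}
A semisimple local parameter is \emph{$n$-generic} if its restriction to $I_v$ is conjugate to some $\tau(w,\mu)$ with $n<\langle\mu_i,\alpha^\vee\rangle<p-n$ for all $i$, where $\alpha^\vee$ is the positive coroot. For $n\geq2$, its set $\W^?$ of predicted weights is given by \eqref{eq:Wq}, for any such choice of $(w,\mu)$. The twisting element $\eta$ of $\bH$ is the pullback of that of $\GL_2$. Globally, $\W^?(\rbar)$ consists of the tensor products over $v\mid p$ of elements of the sets $\W^?(\rbar_v)$.

\subsection{Twisting and $\W^?$}

\begin{prop}\label{prop:predicted}
If $\rbar_v$ is semisimple and $2$-generic, then so is $\rhobar_v$, and
\[\W^?(\rbar_v)=\{V_\chi:V\in\W^?(\rhobar_v)\}.\]
\end{prop}

\begin{proof}
We mark objects attached to $\bH$ with a superscript. The character lattice of the diagonal torus of $\bH$ is $\Z^2\oplus\Z\zeta$, where $\Z^2$ is pulled back from $\GL_2$ and $\zeta(d,z)=z$. In the coordinates of \cite[\S\S 2.1, 2.3]{KM}, the characters $(a,b)$ and $\zeta$ are $(0,0,a,b)$ and $(1,0,0,1)$. They correspond to the cocharacters
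\[x\mapsto(\mathrm{diag}(x^a,x^b),\,x^{a+b})\qquad\text{and}\qquad x\mapsto(x1_2,\,x)\]
of $\GL_2\times\bG_m$. By \eqref{eq:action}, $c$ fixes the first and sends the second to $x\mapsto(1_2,x)$. Let $\mu\in X$ and $\nu=(e_i\zeta)_i$, and put $\chi_\nu=\omega_{2f}^{\sum_{i=0}^{f-1}e_ip^i}$. Then \eqref{eq:tau} gives
\begin{equation}\label{eq:tauH}
\tau^{\bH}(w,\mu+\nu)=\big(\chi_\nu\,\tau(w,\mu),\ \chi_\nu^{1+q}\det\tau(w,\mu)\big).
\end{equation}
On the other hand, $\chi|_{I_v}$ is a power of $\omega_{2f}$, and $\chi\circ\Ver=\chi^{1+q}$ on $I_v$ because $v$ is inert. So \eqref{eq:factor} gives
\begin{equation}\label{eq:rI}
\rbar|_{I_v}=\big(\chi\rhobar,\ \chi^{1+q}\det\rhobar\big)|_{I_v}.
\end{equation}

By hypothesis, \eqref{eq:tauH} and \eqref{eq:rI} are conjugate for some $w$, $\nu$ and $2$-generic $\mu$. Applying the character $(A,a)\mapsto a/\det A$ yields $\chi_\nu^{q-1}=\chi^{q-1}|_{I_v}$. Hence $\chi|_{I_v}=\chi_\nu\omega_{2f}^{(1+q)m}$ for some $m\in\Z$. We add $(1+q)m$ to $e_0$ and subtract $(m,m)$ from $\mu_0$. This changes neither \eqref{eq:tauH} nor the genericity of $\mu$, and arranges that $\chi_\nu=\chi|_{I_v}$. It follows that $\rhobar|_{I_v}\cong\tau(w,\mu)$. Thus $\rhobar|_{I_v}$ is a sum of two characters, distinct by genericity, and $\rhobar_v$ is semisimple and $2$-generic.

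Now $\nu$ defines the character $(d,z)\mapsto\chi(z)$ of $\bH(\F_q)$, so that $L^{\bH}(\lambda+\nu)=L(\lambda)_\chi$. The kernel of $\bH\to\GL_2$ is a central torus. Deligne--Lusztig induction commutes with inflation along such a map, and with twisting by characters (\cite[Ch.~12--13]{DM}). Hence $R^{\bH}_w(\mu+\nu)$ is the inflation of $R_w(\mu)$, twisted by $[\chi(z)]$. Finally, $\cR$ commutes with adding $\nu$, since $\nu$ is Weyl invariant. The result follows from \eqref{eq:Wq}.
\end{proof}

\subsection{Inertial local Langlands and local lifts}

\subsubsection{}\label{sss:ILL}
Henniart \cite{Hen} attaches to each two-dimensional tame inertial type $\tau$ of $I_v$ an irreducible representation $\sigma(\tau)$ of $\GL_2(\F_q)$, with the following property. An infinite-dimensional irreducible smooth representation $\pi_v$ of $\GL_2(F_v^+)$ contains $\sigma(\tau)$ if and only if $\rec(\pi_v)|_{I_v}\cong\tau$ and the monodromy operator $N$ is zero. For scalar $\tau$, the representation $\sigma(\tau)$ is a character.

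The only irreducible representations of $\GL_2(\F_q)$ not of the form $\sigma(\tau)$ are the twists of $\St$. If $\pi_v$ contains one of these, then $\rec(\pi_v)|_{I_v}$ is tame and scalar.

\subsubsection{}
For $\overline{\varrho}:\Gamma_v\to\GL_2(k)$, let $\W(\overline{\varrho})$ be the set of Serre weights defined in \cite[\S 3]{BDJ}. If $\overline{\varrho}^{\sss}$ is $2$-generic, then
\begin{equation}\label{eq:BDJ}
\W(\overline{\varrho})\subseteq\W(\overline{\varrho}^{\sss})=\W^?(\overline{\varrho}^{\sss}).
\end{equation}
The inclusion is part of the definition, and the equality is \cite[Thm.~11.3]{Her}. (That theorem uses a multivalued extension of $\cR$, which agrees with $\cR$ on weights having all $n_i$ in $[2,p-2]$.)

By \emph{potentially Barsotti--Tate} we mean potentially crystalline with the same labeled Hodge--Tate weights as $\varepsilon\oplus1$. The \emph{type} of such a representation is the restriction to $I_v$ of its covariant Weil--Deligne representation.

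\begin{theo}[{\cite[Thm.~A]{GK}}]\label{thm:local}
A representation $\overline{\varrho}:\Gamma_v\to\GL_2(k)$ has a potentially Barsotti--Tate lift of tame type $\tau$ if and only if $\JH(\overline{\sigma(\tau)})\cap\W(\overline{\varrho})\neq\emptyset$.
\end{theo}

The cited theorem computes the multiplicity of the deformation ring of type $\tau$. We have kept only the resulting criterion for that ring to be nonzero.

\section{Global applications I}\label{sec:globalI}

In this section we transfer mod $p$ forms between $D^\times$ and $\bG$. No assumption on $\rbar$ at $p$ is needed.

\subsection{Algebraic automorphic forms}

\subsubsection{}
Let $\cA_{\bG}$ be the space of functions $\bG(F^+)\backslash\bG(\A)\to k$ which are right invariant under some open subgroup. Define $\cA_D$ in the same way, using $D^\times\backslash D_\A^\times$. The ad\`elic groups act by right translation.

For $i=1,2$, the double coset of $\mathrm{diag}(\varpi_v1_i,1_{2-i})$ defines an operator $T_v^{(i)}$ on the $\GL_2(\cO_v)$-invariants of $\cA_D$; here $\varpi_v$ is a uniformizer. If $v=ww^c$ splits in $F$, then projection to the component at $w$ gives $\iota_w:\bG(F_v^+)\cong\GL_2(F_w)$. The same double coset then defines an operator $T_w^{(i)}$ on the $\bG(\cO_v)$-invariants of $\cA_{\bG}$.

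Let $\cA_D[\rhobar]$ be the space of forms on which, for almost all $v$, the $T_v^{(i)}$ act by the scalars determined by
\[Y^2-T_v^{(1)}Y+\mathbf{N}(v)T_v^{(2)}=\det\big(Y-(\rhobar\otimes\omega^{-1})(\Frob_v)\big).\]
Define $\cA_{\bG}[\rbar]$ likewise, using almost all split places $w$ and the representation $\BC(\rbar)\otimes\omega^{-1}$.

\begin{df}\label{df:modular}
The set $\Wmod(\rbar)$ consists of the Serre weights of $\bG(\cO_p)$ having a copy in $\cA_{\bG}[\rbar]$ which is fixed by a hyperspecial subgroup at each inert place $v\nmid p$. We say that $\rbar$ is \emph{modular} if this set is nonempty.
\end{df}

This is equivalent to the definition in \cite[\S 6.4]{KM}. The space denoted $S_{\bG}(K,V^\vee)$ there is $\Hom_K(V,\cA_{\bG})$, after extending scalars to $k$. It is finite-dimensional, so its localization at a maximal ideal of the Hecke algebra is nonzero exactly when the corresponding eigenspace is. The level can always be made sufficiently small by shrinking it at a split place.

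\subsubsection{}\label{sss:hilbert}
By a \emph{Hilbert eigenform} we mean an infinite-dimensional automorphic representation $\pi$ of $D^\times$ which is trivial at infinity. By Jacquet--Langlands, these correspond to the cuspidal Hilbert newforms of parallel weight two.

Each has a Galois representation $\rho_\pi:\Gamma_{F^+}\to\GL_2(\Qpbar)$ (\cite{Car}, \cite{Tay}). We normalize it so that the Frobenius-semisimple Weil--Deligne representation of $\rho_\pi\otimes\varepsilon^{-1}$ at $v\nmid p$ is $\rec(\pi_v\otimes|\det|^{-1/2})$. If $\rhobar_\pi$ is irreducible, the same holds at $v\mid p$, where $\rho_\pi$ is potentially semistable with the Hodge--Tate weights of $\varepsilon\oplus1$ (\cite{Kis}).

Every form in $\cA_D$ which is an eigenvector for almost all $T_v^{(i)}$ lies in $\cA_D[\rhobar']$ for some semisimple $\rhobar'$. Indeed, it is a function on a finite double coset space, so its eigenvalues lift to characteristic zero by the Deligne--Serre lemma. The lifted eigenvalues come either from a Hilbert eigenform or from a character of $D_\A^\times$, and in the latter case $\rhobar'$ is a sum of two characters.

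\subsection{Transfer of forms}

\subsubsection{}
Let $\cA_D^\psi\subseteq\cA_D$ be the subspace with central character $\psi$. Let $\cA_{\bG}^\chi\subseteq\cA_{\bG}$ be the subspace on which the center $\{u\in\A_F^\times:uu^c=1\}$ acts by $\chi$. For $\phi\in\cA_D^\psi$, put
\[(\Theta\phi)(j(d,z))=\chi(z)\phi(d)\qquad\big((d,z)\in\bH(\A)\big).\]
By Lemma \ref{lem:groups}(i) and \eqref{eq:central}, this is a well-defined smooth function on $\bG(F^+)\backslash\bG(\A)$. It lies in $\cA_{\bG}^\chi$, because $j(1,u)=u$. By construction,
\begin{equation}\label{eq:equiv}
j(d,z)\cdot\Theta\phi=\chi(z)\,\Theta(d\cdot\phi).
\end{equation}

If $v=ww^c$ splits, we identify $D_v^\times$ with $\GL_2(F_w)$ by projection. Then $\iota_w^{-1}(d)=j(d,z)$, where $z_w=\det d$ and $z_{w^c}=1$. Hence, for almost all split $w$, equation \eqref{eq:equiv} gives
\begin{equation}\label{eq:hecke}
T_w^{(i)}\Theta\phi=\chi(\Frob_w)^i\,\Theta(T_v^{(i)}\phi).
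\end{equation}

\begin{prop}\label{prop:theta}
The form $\Theta\phi$ is zero if and only if $\phi|_B=0$. Moreover, $\Theta$ restricts to a bijection
\[\{\phi\in\cA_D^\psi:\phi\text{ is supported on }B\}\stackrel{\sim}{\longrightarrow}\cA_{\bG}^\chi.\]
\end{prop}

\begin{proof}
The first claim holds because $B=D^\times B_0$. It remains to prove surjectivity. Given $h\in\cA_{\bG}^\chi$, define $\phi$ on $B_0$ by $\phi(d)=\chi(z)^{-1}h(j(d,z))$. This does not depend on $z$, since two choices differ by an element $u$ of norm one, and $j(d,zu)=j(d,z)u$. By Lemma \ref{lem:groups}(iii), $\phi$ is left invariant under $D^\times\cap B_0$, so it extends to a left $D^\times$-invariant function on $B$. Extend it by zero to $D_\A^\times$. The result is smooth, as the map $\bH(\A)\to D_\A^\times$ is open. It has central character $\psi$ by \eqref{eq:central}, and $\Theta\phi=h$.
\end{proof}

\begin{lem}\label{lem:center}
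We have $\cA_{\bG}[\rbar]\subseteq\cA_{\bG}^\chi$ and $\cA_D[\rhobar]\subseteq\cA_D^\psi$.
\end{lem}

\begin{proof}
Let $h\in\cA_{\bG}[\rbar]$, and consider the group of $y\in\A_F^\times$ such that $y/y^c$ acts on $h$ by $\chi(y/y^c)$. It is open and contains $F^\times$. For almost all split $w$, the element $\varpi_w/\varpi_w^c$ acts on $h$ as $T_w^{(2)}$, that is, by
\[\psi(\varpi_v)\chi(\varpi_w)^2=\chi(\varpi_w/\varpi_w^c).\]
So the group contains these $\varpi_w$. Such places $w$ have density one, and hence generate every ray class group of $F$. The group is therefore all of $\A_F^\times$, and the first inclusion follows from Hilbert's Theorem 90. The second is proved in the same way, since $\varpi_v$ acts on a form in $\cA_D[\rhobar]$ by $\psi(\varpi_v)$ for almost all $v$.
\end{proof}

\subsubsection{}
We can now compare the weights occurring on the two sides.

\begin{theo}\label{thm:transfer}
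Suppose that $\BC(\rbar)$ is irreducible. Then $\Theta$ maps $\cA_D[\rhobar]$ injectively into $\cA_{\bG}[\rbar]$. The Serre weights contained in $\cA_{\bG}[\rbar]$ are exactly the $V_\chi$, where $V$ is a Serre weight contained in $\cA_D[\rhobar]$.
\end{theo}

\begin{proof}
By Lemma \ref{lem:center}, \eqref{eq:factor} and \eqref{eq:hecke}, $\Theta$ maps $\cA_D[\rhobar]$ into $\cA_{\bG}[\rbar]$. Multiplication by $\delta\circ\det$ interchanges $\cA_D[\rhobar]$ and $\cA_D[\rhobar\otimes\delta]$. It commutes with $\GL_2(\cO_p)$, as $\delta$ is unramified.

Suppose that $0\neq\phi\in\cA_D[\rhobar]$ and $\Theta\phi=0$. Then $\phi|_B=0$, so $(\delta\circ\det)\phi=-\phi$. Thus $\rhobar\cong\rhobar\otimes\delta$, which contradicts the irreducibility of $\rhobar|_{\Gamma_F}$. So $\Theta$ is injective on $\cA_D[\rhobar]$, and by \eqref{eq:equiv} it takes a copy of $V$ to a copy of $V_\chi$.

Conversely, take a Serre weight contained in $\cA_{\bG}[\rbar]$, and let $V\subseteq\cA_D$ be its preimage under the bijection of Proposition \ref{prop:theta}. The space of forms supported on $B$ is stable under $B_0$, hence under $\GL_2(\cO_p)$ and under the Hecke operators at split places. By \eqref{eq:equiv}, $V$ is a Serre weight of $\GL_2(\cO_p)$ and the given weight is $V_\chi$. By \eqref{eq:hecke}, for almost all split $v$ the $T_v^{(i)}$ act on $V$ by the scalars attached to $\rhobar$.

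Let $U$ be a compact open subgroup away from $p$ which fixes $V$. These scalars define a nonzero eigenspace in the finite-dimensional space $\Hom_{\GL_2(\cO_p)}(V,\cA_D^U)$. The Hecke operators at almost all inert places preserve this eigenspace, so they have a common eigenvector in it. By \S\ref{sss:hilbert}, $V$ thus embeds in $\cA_D[\rhobar']$ for some $\rhobar'$ which has the same characteristic polynomials as $\rhobar$ at almost all split places. The theorems of Chebotarev and Brauer--Nesbitt give $\rhobar'|_{\Gamma_F}\cong\rhobar|_{\Gamma_F}$. By Schur's lemma, $\rhobar'$ is $\rhobar$ or $\rhobar\otimes\delta$. After multiplying by $\delta\circ\det$ if necessary, we obtain a copy of $V$ in $\cA_D[\rhobar]$.
\end{proof}

\section{Global applications II}\label{sec:globalII}

We now determine the weights of $\rhobar$ and prove the main theorem. Throughout this section we assume that:
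\begin{itemize}
\item $\rbar$ is modular, and unramified at the inert places not dividing $p$;
\item $\BC(\rbar)|_{\Gamma_{F(\zeta_p)}}$ is irreducible; and
\item $\rhobar_v^{\sss}$ is $2$-generic for all $v\mid p$.
\end{itemize}
The last condition forces $p\geq7$. The second implies that $\rhobar|_{\Gamma_{F^+(\zeta_p)}}$ is irreducible. By Theorem \ref{thm:transfer} we have $\cA_D[\rhobar]\neq0$, so $\rhobar$ comes from a Hilbert eigenform. Let $\W(\rhobar)$ be the set of weights $\bigotimes_{v\mid p}V_v$ with $V_v\in\W(\rhobar_v)$ for all $v$.

\subsection{Setup}

\subsubsection{}
The following theorem is due to Gee \cite{Gee1} and Barnet-Lamb--Gee--Geraghty \cite{BLGG}. We use a special case of the formulation by Breuil--Diamond. It applies to any $\rhobar$ which comes from a Hilbert eigenform and is irreducible on $\Gamma_{F^+(\zeta_p)}$, provided that $p\geq7$.

\begin{theo}[{\cite[Th.~3.2.2]{BD}}]\label{thm:global}
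Let $S$ be a finite set of finite places, containing those above $p$ and those at which $\rhobar$ ramifies. For $v\in S$, let $\rho_v$ be a lift of $\rhobar_v$ to characteristic zero with $\det\rho_v|_{I_v}=\varepsilon[\psi]|_{I_v}$, which is potentially Barsotti--Tate if $v\mid p$. Then there is a Hilbert eigenform $\pi$ such that:
\begin{itemize}
\item $\rho_\pi$ lifts $\rhobar$ and is unramified outside $S$; and
\item for $v\in S$, the Weil--Deligne representations of $\rho_\pi|_{\Gamma_v}$ and $\rho_v$ are isomorphic as representations of $I_v$ equipped with a monodromy operator.
\end{itemize}
\end{theo}

\subsubsection{}
We also need the usual passage between weights and types. Let $U=\prod_{v\nmid p}U_v$ be a compact open subgroup of the prime-to-$p$ part of $D_\A^\times$. We call $U$ \emph{small} if, for some $v\nmid p$, the group $U_v$ is pro-$\ell$, where $\ell$ is the residue characteristic of $v$.

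\begin{lem}\label{lem:lift}
Let $U$ be small, let $\xi:U\to k^\times$ be a smooth character, and let $\sigma$ be a representation of $\GL_2(\cO_p/p)$ over $\Qpbar$. Put $K=\GL_2(\cO_p)\times U$. The following are equivalent:
\begin{enumerate}
\item for some $V\in\JH(\overline{\sigma})$, the $K$-representation $V\otimes\xi$ embeds in $\cA_D[\rhobar]$;
\item some Hilbert eigenform $\pi$ with $\rhobar_\pi\cong\rhobar$ contains the $K$-representation $\sigma\otimes[\xi]$.
\end{enumerate}
\end{lem}

\begin{proof}
For a $K$-module $M$, let $S(M)$ be the module of functions $\phi:D^\times\backslash D_\A^\times\to M$ with $\phi(xu)=u^{-1}\phi(x)$ for $u\in K$. Then $S(M)=\bigoplus_x M^{\Delta_x}$, where $x$ runs over the finite set $D^\times\backslash D_\A^\times/K$ and $\Delta_x=K\cap x^{-1}D^\times x$. As $D$ is definite, $\Delta_x$ is finite modulo scalars. This finite quotient is an $\ell$-group, as $U$ is small. The image of $\Delta_x$ in $\GL_2(\cO_p/p)\times\xi(U)$ therefore has order prime to $p$. Hence $S$ is exact on $\Z_p$-modules with an action of this finite group.

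Take for $M$ the dual of a lattice in $\sigma\otimes[\xi]$, with a sufficiently large ring of coefficients. Let $\mathfrak{m}$ be the maximal ideal attached to $\rhobar$ in the Hecke algebra away from a sufficiently large finite set. By exactness, (i) is equivalent to $S(\overline{M})_{\mathfrak{m}}\neq0$. Again by exactness, this space is the reduction of the finite free module $S(M)_{\mathfrak{m}}$. So (i) is equivalent to $S(M)_{\mathfrak{m}}[1/p]\neq0$. This is (ii), because characters of $D_\A^\times$ do not contribute when $\rhobar$ is irreducible.
\end{proof}

\subsubsection{}
Let $V=\bigotimes_{v\mid p}V_v$ be any Serre weight of $\GL_2(\cO_p)$. By Proposition \ref{prop:isolate} and \eqref{eq:BDJ}, we can choose an irreducible representation $\sigma_V=\bigotimes_{v\mid p}\sigma_v$ of $\GL_2(\cO_p/p)$ such that
\begin{equation}\label{eq:isolate}
V_v\in\JH(\overline{\sigma_v}),\qquad\JH(\overline{\sigma_v})\cap\W(\rhobar_v)\subseteq\{V_v\}\qquad\text{for all } v\mid p.
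\end{equation}

\subsection{Weight elimination}

\begin{prop}\label{prop:WE}
Every Serre weight $V$ contained in $\cA_D[\rhobar]$ belongs to $\W(\rhobar)$.
\end{prop}

\begin{proof}
Some small $U$ fixes $V$. By Lemma \ref{lem:lift} with $\xi=1$, there is a Hilbert eigenform $\pi$ which contains $\sigma_V$ and has $\rhobar_\pi\cong\rhobar$. Fix $v\mid p$.

Suppose that $\sigma_v$ is a twist of $\St$. Then $\rho_\pi|_{\Gamma_v}$ has tame scalar type, by \S\ref{sss:ILL} and \S\ref{sss:hilbert}. It is potentially Barsotti--Tate if $N=0$, and is a twist of an extension of $1$ by $\varepsilon$ if $N\neq0$. In both cases its semisimplification is potentially Barsotti--Tate of the same scalar type. Theorem \ref{thm:local}, applied to a reduction of this semisimplification, and \eqref{eq:BDJ} show that $\W^?(\rhobar_v^{\sss})$ contains a character. This contradicts \eqref{eq:deep}.

Hence $\sigma_v=\sigma(\tau_v)$ for a tame type $\tau_v$, and $\rho_\pi|_{\Gamma_v}$ is a potentially Barsotti--Tate lift of $\rhobar_v$ of type $\tau_v$. By Theorem \ref{thm:local}, the intersection in \eqref{eq:isolate} is nonempty. Thus $V_v\in\W(\rhobar_v)$.
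\end{proof}

\subsection{Weight existence}

\begin{prop}\label{prop:WExt}
If $V\in\W(\rhobar)$, then $V_\chi\in\Wmod(\rbar)$.
\end{prop}

\begin{proof}
Let $S$ consist of the places above $p$ and those at which $\rhobar$ ramifies. We choose local lifts $\rho_v$ as follows.
\begin{itemize}
\item Suppose that $v\mid p$. By \eqref{eq:deep} and \eqref{eq:BDJ}, $V_v$ is not a twist of $\overline{\St}$, so $\sigma_v=\sigma(\tau_v)$ for a tame type $\tau_v$. Theorem \ref{thm:local} gives a potentially Barsotti--Tate lift $\rho_v$ of type $\tau_v$. On $I_v$ we have $\det\rho_v=\varepsilon\det\tau_v$. The character $\det\tau_v$ has order prime to $p$ and lifts $\psi|_{I_v}$, so it equals $[\psi]|_{I_v}$.

\item Suppose that $v\nmid p$ is inert. As $\rbar$ is unramified at $v$, the group $I_v$ acts in $\rhobar$ by the scalar character $\chi^{-1}$. This character of $I_v$ is invariant under conjugation by $\Gamma_v$, so it extends to a character $\xi_v:\Gamma_v\to k^\times$. We take $\xi_v=1$ if $v\notin S$. Then $\rhobar_v\otimes\xi_v^{-1}$ is unramified, and
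\begin{equation}\label{eq:xi}
\chi(z)\xi_v(zz^c)=1\qquad(z\in\cO_{F_v}^\times).
\end{equation}
Let $\rho_v$ be the twist by $[\xi_v]$ of an unramified lift of $\rhobar_v\otimes\xi_v^{-1}$.

\item Suppose that $v\in S$ is split. Take any lift of $\rhobar_v$ to characteristic zero, for example a minimally ramified one (\cite[\S 2.4.4]{CHT}). Since $p$ is odd, it has a twist $\rho_v$ which lifts $\rhobar_v$ and has determinant $\varepsilon[\psi]$.
\end{itemize}

Let $\pi$ be the Hilbert eigenform given by Theorem \ref{thm:global}. Then $\pi_v$ contains $\sigma_v$ for $v\mid p$. For inert $v\nmid p$, it contains the character $[\xi_v]\circ\det$ of $\GL_2(\cO_v)$. Choose a small $U$ with $U_v=\GL_2(\cO_v)$ at the inert places and $\pi_v^{U_v}\neq0$ at the split places. Let $\xi$ be the product of the characters $\xi_v\circ\det$ over the inert $v\nmid p$.

By Lemma \ref{lem:lift}, there is $V'\in\JH(\overline{\sigma_V})$ such that $V'\otimes\xi$ embeds in $\cA_D[\rhobar]$. Proposition \ref{prop:WE} gives $V'\in\W(\rhobar)$, so $V'=V$ by \eqref{eq:isolate}.

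By Theorem \ref{thm:transfer}, $\Theta$ takes this copy of $V\otimes\xi$ to a copy of $V_\chi$ in $\cA_{\bG}[\rbar]$. Let $v\nmid p$ be inert, and let $(d,z)\in\bH(\cO_v)$. By \eqref{eq:equiv} and \eqref{eq:xi}, the element $j(d,z)$ acts on this copy by $\chi(z)\xi_v(\det d)=1$. By Lemma \ref{lem:groups}(i), these elements make up the hyperspecial subgroup $\bG(\cO_v)$. Hence $V_\chi\in\Wmod(\rbar)$.
\end{proof}

\begin{theo}\label{thm:main}
Under the assumptions of this section,
\[\Wmod(\rbar)=\{V_\chi:V\in\W(\rhobar)\}.\]
\end{theo}

\begin{proof}
The inclusion $\subseteq$ follows from Theorem \ref{thm:transfer} and Proposition \ref{prop:WE}. The reverse inclusion is Proposition \ref{prop:WExt}.
\end{proof}

\begin{cor}\label{cor:main}
Under the hypotheses of Theorem \ref{thm:intro}, we have $\W^?(\rbar)=\Wmod(\rbar)$.
\end{cor}

\begin{proof}
By Proposition \ref{prop:predicted}, $\rhobar_v$ is semisimple and $2$-generic for each $v\mid p$, so Theorem \ref{thm:main} applies. By \eqref{eq:BDJ} we have $\W(\rhobar_v)=\W^?(\rhobar_v)$. Proposition \ref{prop:predicted} then identifies $\{V_\chi:V\in\W(\rhobar)\}$ with $\W^?(\rbar)$.
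\end{proof}

\end{document}
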